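# Nonlinear localization of the tensor gauge field in thick branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the zero mode of a Kalb-Ramond field remains localized on a thick brane once its back reaction is included exactly. The bulk has any number of scalars, with arbitrary field-space metric, potential and coupling to the tensor field. We find necessary and sufficient conditions for a warped ansatz to lift every four-dimensional solution to five dimensions. For a flat brane they force a dilaton, and they force the extra dimension to end at finite proper distance. The end is a timelike boundary whenever the four-dimensional dilaton coupling is weaker than the string value. When one scalar is kept on the brane we solve the conditions completely. The solutions are labelled by a coupling constant, a warp factor and an arbitrary dilaton potential. In the kink-dilaton model, where the zero mode is normalizable for $\lambda\sqrt{3M^3}>7/4$, localization is exact if and only if $\lambda\sqrt{3M^3}=4$. Finally, we give thick branes with exact localization, a massive dilaton, no tachyons and a mass gap.

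## I. Introduction

In a braneworld with a noncompact extra dimension [1], a bulk field is usually called localized if the action of its zero mode is finite. Free gauge fields fail this test. Kehagias and Tamvakis showed that a vector field passes it on a kink membrane when it is coupled to a dilaton [2]. Tahim, Cruz and Almeida obtained the corresponding result for the Kalb-Ramond field [3]. They found no localized zero mode on a kink or on a Bloch brane [4], and found one for the coupling $e^{-\lambda\pi}H^2$ when $\lambda\sqrt{3M^3}>7/4$. The analysis has since been extended to other forms and backgrounds [5,6].

In these works the tensor field is a probe. Duff and Liu observed that a normalizable zero mode generally fails to solve the Einstein equations [7]. Freitas, Alencar and Landim turned this into conditions on the coupling functions [8]. More recently Alencar *et al.* derived local sum rules that exclude free $p$-forms with $p>0$, as well as non-minimally coupled Maxwell fields [9]. These arguments keep the warp factor and the size of the extra dimension independent of the brane coordinates.

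Exact reductions with form fields are nevertheless known on walls supported by delta-function sources [10–12]. The closest to our work is that of Liu, Lü and Pope [12], who let the radion vary. For one dilaton with an exponential potential they found a relation between the two exponents that makes the reduction consistent, with a massless radion. They also gave extensions with further scalars. We take the use of the radion from them.

These results leave three questions. Which thick branes localize the Kalb-Ramond field exactly? Can the bulk be regular? Must a massless scalar accompany the tensor field? We answer them for two-derivative theories in which the tensor field couples to scalars through its kinetic term, and for the warped ansatz defined in Sec. III. The main new results are a converse theorem valid for all such theories, a classification that includes an arbitrary dilaton potential, and a proof that the resulting branes can be stable and gapped.

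Section II fixes the model. Section III derives the conditions for exact localization, and Sec. IV applies them to regular membranes. Section V contains the classification. Section VI returns to the model of [3] and gives an example with a massive dilaton. Section VII treats the Kaluza-Klein spectrum.

## II. The membrane

We consider the action

$$
S=2M^3\int d^5x\sqrt{-\hat g}\left[\hat R-\tfrac12\,\partial_M\sigma\cdot\partial^M\sigma-V(\sigma)-\tfrac12 f(\sigma)|H|^2\right].\tag{1}
$$

The scalars $\sigma$ take values in a Riemannian manifold, whose inner product is denoted by a central dot and whose gradient is $\nabla$. The functions $V$ and $f>0$ are smooth. For the closed three-form $H$ we write $|H|^2=\frac16H_{MNL}H^{MNL}$ and $(H^2)_{MN}=\frac12H_{MPQ}H_N{}^{PQ}$. The equations of motion are

$$
\begin{aligned}
\hat R_{MN}&=\tfrac12\partial_M\sigma\cdot\partial_N\sigma+\tfrac13V\hat g_{MN}+\tfrac12f\left[(H^2)_{MN}-\tfrac23|H|^2\hat g_{MN}\right],\\
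\hat\Box\sigma&=\nabla V+\tfrac12|H|^2\nabla f,\qquad d(f\,\hat *H)=0 .
\end{aligned}\tag{2}
$$

Second derivatives of scalars always include the connection of the scalar manifold.

We use metrics of the form

$$
ds^2=e^{2A}g_{\mu\nu}(x)\,dx^\mu dx^\nu+e^{2B}dy^2 .\tag{3}
$$

An overdot means $e^{-B}\partial_y$, and $\kappa=\dot A$. Define

$$
E_1=\dot\kappa+4\kappa^2+\tfrac13V,\qquad
E_2=4(\dot\kappa+\kappa^2)+\tfrac12|\dot\sigma|^2+\tfrac13V,\qquad
E_\sigma=\ddot\sigma+4\kappa\dot\sigma-\nabla V .\tag{4}
$$

A flat membrane has $g_{\mu\nu}=\eta_{\mu\nu}$, $H=0$, fields depending only on $y$, and $E_1=E_2=E_\sigma=0$. For arbitrary fields we have

$$
E_2-E_1=3\dot\kappa+\tfrac12|\dot\sigma|^2,\qquad 4E_1-E_2=12\kappa^2-\tfrac12|\dot\sigma|^2+V .\tag{5}
$$

Differentiating the second relation gives the identity

$$
(4E_1-E_2)^{\displaystyle\cdot}=8\kappa(E_2-E_1)-\dot\sigma\cdot E_\sigma .\tag{6}
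$$

## III. The Kalb-Ramond field

We ask when (1) contains a four-dimensional theory

$$
\mathcal L_4=R-\tfrac12K_{IJ}(s)\,\partial s^I\partial s^J-U(s)-\tfrac12F(s)|h|^2 .\tag{7}
$$

Here $h$ is a closed three-form, $K$ is positive definite and $F>0$. The number of scalars $s^I$ is arbitrary and may be zero. With $D_\mu$ the covariant derivative of $g$, the field equations are

$$
\begin{aligned}
R_{\mu\nu}&=\tfrac12K_{IJ}\partial_\mu s^I\partial_\nu s^J+\tfrac12Ug_{\mu\nu}+\tfrac12F\left[(h^2)_{\mu\nu}-|h|^2g_{\mu\nu}\right],\\
\Box s^I&=K^{IJ}\left(\partial_JU+\tfrac12|h|^2\partial_JF\right),\qquad D^\mu(Fh_{\mu\nu\rho})=0 .
\end{aligned}\tag{8}
$$

Our ansatz is the metric (3) with

$$
A=A(y,s),\qquad B=B(y,s),\qquad \sigma=\sigma(y,s),\qquad H=h(x).\tag{9}
$$

A profile multiplying $h$ would violate $dH=0$, so this is the constant zero mode of [3].

We call (9) an **exact embedding** if Eqs. (2) become identities when Eqs. (8) are used. Every solution of (7) then lifts to five dimensions. At a given point, Eqs. (8) leave $s$, $\partial_\mu s$, $h$ and the traceless part of $D_\mu D_\nu s$ arbitrary, so we may compare their coefficients.

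Let $\Omega=2A+B$, and let $n$ be the unit normal to the surfaces of constant $y$. Their extrinsic curvature is $\kappa$ times the induced metric. The Gauss-Codazzi equations and a Weyl rescaling give

$$
\begin{aligned}
\hat R_{\mu\nu}={}&R_{\mu\nu}-D_\mu D_\nu\Omega+2\partial_\mu A\partial_\nu A-\partial_\mu B\partial_\nu B+2\partial_{(\mu}A\,\partial_{\nu)}B\\
&-g_{\mu\nu}\left[\Box A+\partial^\rho A\,\partial_\rho\Omega+e^{2A}(\dot\kappa+4\kappa^2)\right],\\
\hat R_{nn}={}&-e^{-2A}(\Box B+\partial^\rho B\,\partial_\rho\Omega)-4(\dot\kappa+\kappa^2),\qquad \hat R_{\mu n}=-3\partial_\mu\kappa .
\end{aligned}\tag{10}
$$

Nothing can cancel the traceless part of $D_\mu D_\nu s$ contained in $D_\mu D_\nu\Omega$. Hence

$$
\Omega=\Omega(y).\tag{11}
$$

Put $w=fe^{-4A}$. We use $\partial_\mu A=-\frac12\partial_\mu B$, and eliminate $\Box B$ from the $\mu\nu$ equation by means of the $nn$ equation. Equations (2) become

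$$
\begin{aligned}
R_{\mu\nu}&=\tfrac32\partial_\mu B\partial_\nu B+\tfrac12\partial_\mu\sigma\cdot\partial_\nu\sigma+\tfrac12w\left[(h^2)_{\mu\nu}-|h|^2g_{\mu\nu}\right]+e^{2A}\left(E_1+\tfrac12E_2\right)g_{\mu\nu},\\
\Box B&=\tfrac13w|h|^2-e^{2A}E_2,\\
\Box\sigma&=\tfrac12w|h|^2\,\nabla\ln f-e^{2A}E_\sigma,\\
-3\partial_\mu\kappa&=\tfrac12\dot\sigma\cdot\partial_\mu\sigma,\qquad\qquad D^\mu(wh_{\mu\nu\rho})=0 .
\end{aligned}\tag{12}
$$

Given (11), these hold for any dependence of $A$, $B$ and $\sigma$ on $x$.

We now insert (8), writing $\xi^I=K^{IJ}\partial_J\ln F$ and $U^I=K^{IJ}\partial_JU$. The terms quadratic in $h$ give

$$
fe^{-4A}=F,\qquad \xi^I\partial_IB=\tfrac23,\qquad \xi^I\partial_I\sigma=\nabla\ln f .\tag{13}
$$

The terms quadratic in $\partial s$ give

$$
K_{IJ}=3\,\partial_IB\,\partial_JB+\partial_I\sigma\cdot\partial_J\sigma,\qquad B_{;IJ}=0,\qquad\sigma_{;IJ}=0 .\tag{14}
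$$

The mixed Einstein equation gives

$$
-3\partial_I\kappa=\tfrac12\dot\sigma\cdot\partial_I\sigma .\tag{15}
$$

The remaining terms give

$$
e^{2A}\left(E_1+\tfrac12E_2\right)=\tfrac12U,\qquad e^{2A}E_2=-U^I\partial_IB,\qquad e^{2A}E_\sigma=-U^I\partial_I\sigma .\tag{16}
$$

The equation for $h$ follows from $w=F$, so no term is left over.

**Result 1.** *The ansatz (9) is an exact embedding if and only if (11) and (13)–(16) hold.*

The first condition in (13) is the analogue of the one found for vectors in [8]. The second cannot hold without a four-dimensional scalar. This is the obstruction of [7,9], here for arbitrary $f$.

## IV. Membranes without singularities

We now show that keeping scalars does not rescue a regular membrane. Contracting (14) with $\xi^I\xi^J$ and using (13), we get

$$
K_{IJ}\xi^I\xi^J=\tfrac43+|\nabla\ln f|^2 .\tag{17}
$$

The left side does not depend on $y$. Thus $|\nabla\ln f|$ is constant along the extra dimension.

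Suppose that (7) has a Minkowski vacuum, where $U=\partial_IU=0$. By (16) its lift is a flat membrane. We assume that $A$ is not constant on it. Let $\ell=|\xi|$ be the four-dimensional dilaton coupling in this vacuum, and let $\lambda=|\nabla\ln f|$, so that

$$
\ell^2=\lambda^2+\tfrac43 .\tag{18}
$$

Equation (13) gives $4\dot A=\dot\sigma\cdot\nabla\ln f$, so $\lambda>0$. Equation (5) gives $|\dot\sigma|^2=-6\ddot A$. The Cauchy-Schwarz inequality then yields

$$
\ddot A\le-\frac{8}{3\lambda^2}\,\dot A^2 .\tag{19}
$$

Let $r$ be proper distance, oriented so that $\dot A(r_0)<0$ at some point $r_0$. For $r>r_0$ the function $1/\dot A$ stays negative, while its derivative is at least $8/(3\lambda^2)$. Therefore

$$
r-r_0<\frac{3\lambda^2}{8|\dot A(r_0)|}.\tag{20}
$$

Suppose further that the scalar manifold is complete and that the embedding holds on the maximally extended membrane. If $\dot A$ stayed bounded at the end of the interval, $\int|\dot\sigma|^2dr=-6\int\ddot A\,dr$ would be finite. Then $\sigma$ would have a limit, $|\dot\sigma|^2=24\dot A^2+2V$ would be bounded, and the solution could be continued. Hence $\dot A\to-\infty$, and

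$$
\hat R_{MNPQ}\hat R^{MNPQ}=24\dot A^4+16(\ddot A+\dot A^2)^2
$$

diverges.

In the conformal coordinate $z$, with primes denoting $d/dz$, inequality (19) reads

$$
A''\le\left(1-\frac{8}{3\lambda^2}\right)A'^2 .
$$

If $\lambda^2<8/3$, that is $\ell<2$, the argument leading to (20) shows that $z$ is also bounded. The spacetime then has a timelike boundary. The critical value $\ell=2$ is the dilaton coupling of the Kalb-Ramond field in four-dimensional string theory.

**Result 2.** *A flat membrane with nonconstant warp factor that carries an exact embedding ends at finite proper distance, as in (20). For a complete scalar manifold, the end of the maximal solution is a curvature singularity. The conformal coordinate can cover the whole real line only if $\ell\ge2$.*

This holds for any scalar content and any $f$. In particular, no coupling function gives exact localization on the kink of [2], on the Bloch brane, or on any other asymptotically anti-de Sitter thick brane described by (1). Section VI shows that the bound $\ell\ge2$ is attained.

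## V. The dilaton

Since at least one scalar is needed, we now solve the conditions when there is exactly one, with $K=1$. The bulk may still contain any number of scalars, and $U$ is arbitrary. We assume that $A$ depends on $y$. A subscript $s$ denotes $\partial_s$.

By (14), $B$ is linear in $s$. The condition $(\ln F)_s\,B_s=2/3$ then makes both factors constant. After choosing the sign of $s$ and the normalization of the three-forms, we have $F=e^{\ell s}$ with $\ell>0$. With $\lambda>0$ given by (18), define

$$
b=\frac{2}{3\ell},\qquad c=\frac{\lambda}{\ell},\qquad q=\frac4\lambda,\qquad\text{so that}\qquad 3b^2+c^2=1,\quad qc=6b .\tag{21}
$$

Choose the coordinate $z$ so that $A=B=a(z)$ at $s=0$, and define a function $\pi$ on the scalar manifold by $f=e^{-\lambda\pi}$. Equations (11) and (13) give

$$
A=a-\tfrac12bs,\qquad B=a+bs,\qquad \pi=-qa-cs .\tag{22}
$$

They also give $\sigma_s=\ell^{-1}\nabla\ln f$. Hence $|\sigma_s|^2=c^2$ and $\sigma_s\cdot\sigma'=4a'/\ell=qca'$. The metric of the scalar manifold, pulled back by $\sigma(z,s)$, is therefore

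$$
d\pi^2+G\,dz^2,\qquad G=|\sigma'|^2-q^2a'^2\ge0 .\tag{23}
$$

The first two equations in (16) become

$$
e^{2A}E_1=\tfrac12(U+bU_s),\qquad e^{2A}E_2=-bU_s .\tag{24}
$$

Here $\kappa=e^{-a-bs}a'$ and $\dot\kappa=e^{-2a-2bs}(a''-a'^2)$. The equation for $E_2-E_1$ determines $G$, and the equation for $E_1$ determines $V$:

$$
G=G_0(z)-P(s),\qquad V=e^{-2a}\left[e^{-2bs}V_0(z)+Q(s)\right],\tag{25}
$$

where

$$
\begin{aligned}
G_0&=6(a'^2-a'')-q^2a'^2, & V_0&=-3(a''+3a'^2),\\
P&=e^{3bs}(U+3bU_s), & Q&=\tfrac32e^{bs}(U+bU_s).
\end{aligned}\tag{26}
$$

Thus $\lambda$, $a$ and $U$ fix the bulk theory on the surface swept out by the embedding.

For the converse, choose any $\lambda>0$, $a$ and $U$ for which $G>0$. As in the usual reconstruction of a potential from a warp factor [13], we read (25) as the definition of a model. It has two scalars and the Lagrangian

$$
\mathcal L_5=\hat R-\tfrac12(\partial\pi)^2-\tfrac12G\,(\partial\phi)^2-V-\tfrac12e^{-\lambda\pi}|H|^2 ,\tag{27}
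$$

where $G$ and $V$ are given by (25) with

$$
z\to\phi,\qquad s\to-\frac{\pi+qa(\phi)}{c}.\tag{28}
$$

We must check that (22), together with $\phi=z$ and $H=h$, satisfies all the conditions of Result 1.

Conditions (11) and (13) follow from (21) and (22). Conditions (14) hold because $3b^2+c^2=1$ and the lines of constant $\phi$ are geodesics. Since $\dot\pi=-q\kappa$, both sides of (15) equal $3b\kappa$. Equations (24) hold by construction. The two scalar equations in (16) remain, and they require

$$
e^{2A}E^\pi=cU_s,\qquad E^\phi=0 .\tag{29}
$$

We have

$$
E^\pi=\ddot\pi+4\kappa\dot\pi-\tfrac12\dot\phi^2\,\partial_\pi G-\partial_\pi V,
$$

with $\partial_\pi=-c^{-1}\partial_s$ at fixed $\phi$ and $\dot\phi^2=e^{-2a-2bs}$. The first two terms add up to $(2b/c)\,e^{-2a-2bs}V_0$, which cancels the $V_0$ term in $\partial_\pi V$. This leaves

$$
E^\pi=c^{-1}e^{-2a}\left(Q_s-\tfrac12e^{-2bs}P_s\right).
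$$

From (26),

$$
\begin{aligned}
Q_s&=\tfrac12e^{bs}\left[3bU+3(1+b^2)U_s+3bU_{ss}\right],\\
\tfrac12e^{-2bs}P_s&=\tfrac12e^{bs}\left[3bU+(1+9b^2)U_s+3bU_{ss}\right].
\end{aligned}
$$

Their difference is $(1-3b^2)e^{bs}U_s=c^2e^{bs}U_s$. So the first equation in (29) holds for every function $U$.

For the second, insert (24) in the identity (6):

$$
e^{2A}\,\dot\sigma\cdot E_\sigma=-4\kappa(U+3bU_s)+2\kappa(2U+3bU_s)=-6b\kappa U_s .
$$

This equals $e^{2A}\dot\pi E^\pi$. Hence $G\dot\phi E^\phi=0$, and so $E^\phi=0$.

**Result 3.** *For every $\lambda>0$, $a(z)$ and $U(s)$ with $G>0$, the model (27) contains the theory*

$$
\mathcal L_4=R-\tfrac12(\partial s)^2-U(s)-\tfrac12e^{\ell s}|h|^2,\qquad\ell^2=\lambda^2+\tfrac43,\tag{30}
$$

*as an exact embedding. Conversely, every warped exact embedding with one scalar has the form (22). On the surface that it sweeps out in the scalar manifold, the bulk metric and potential are (23) and (25), and $f=e^{-\lambda\pi}$.*

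The kinetic terms of $g$, $s$ and $h$ all carry the factor $e^\Omega=e^{3a}$. The three fields are therefore localized under the single condition

$$
\int e^{3a}dz<\infty .\tag{31}
$$

The degenerate case $U=0$, $G=0$ is the exponential-potential reduction of [12]. There $6a''=(6-q^2)a'^2$, so $a'$ never changes sign and a delta-function source is needed to satisfy (31). In (27) the field $\phi$ replaces that source. The dependence of its kinetic term on $\pi$ is what allows the dilaton to have a mass.

## VI. Reviewing the kink-dilaton membrane

Consider first the model of [2,3]. After dividing its scalars by $\sqrt{2M^3}$, it has canonical kinetic terms, a potential $e^{\gamma\pi}\bar V(\phi)$ with $\gamma=1/\sqrt6$, and a monotonic kink solution with $\pi=-3\gamma A$. For $f=e^{-\lambda\pi}$, the first condition in (13) forces $3\gamma\lambda=4$, whatever scalars are kept in four dimensions.

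This value is also sufficient. For $U=0$ the function $G$ depends only on $\phi$, so $\phi$ can be canonically normalized. The potential (25) is then $e^{q\pi/3}$ times a function of $\phi$, and $q/3=\gamma$. If $a$ is the warp factor of the kink, the membrane equations identify that function with $\bar V$. So the model belongs to the family (27). The relation $3\gamma\lambda=4$ is the one found for thin walls in [12].

**Result 4.** *In the normalization of [3], the Kalb-Ramond zero mode on the kink-dilaton membrane belongs to an exact embedding if and only if*

$$
\lambda\sqrt{3M^3}=4 .\tag{32}
$$

*This lies inside the normalizable range $\lambda\sqrt{3M^3}>7/4$. At this value the model contains (30) with $U=0$ and $\ell^2=12$.*

We now return to the normalization of (1) and construct a membrane with a massive dilaton. Take

$$
a=-\ln\cosh kz,\qquad G_0=k^2(6-q^2\tanh^2kz),\qquad V_0=3k^2(1-4\tanh^2kz).\tag{33}
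$$

Condition (31) holds. Choose any $\ell>2$, so that $q^2<6$ and $3b<1$, and set

$$
U=\tfrac12m_s^2\,e^{-3bs}\tanh^2s,\qquad 0<m_s^2<(6-q^2)k^2 .\tag{34}
$$

This potential is nonnegative and vanishes only at $s=0$, where $U_{ss}=m_s^2$. Moreover,

$$
P=m_s^2\left[\tfrac12(1-9b^2)\tanh^2s+3b\tanh s\,\mathrm{sech}^2s\right]<m_s^2 .
$$

Thus $G>(6-q^2)k^2-m_s^2>0$ on the whole $(\pi,\phi)$ plane. The model (27) is smooth and free of ghosts, and its scalar manifold is complete.

For $\ell=2$ and $U=0$, the warp factor (33) gives $G_0=6k^2\mathrm{sech}^2kz$. In terms of the canonical field $\varphi=\sqrt6\arcsin(\tanh k\phi)$ the potential is

$$
V=3k^2e^{\sqrt{2/3}\,\pi}\left[1-4\sin^2(\varphi/\sqrt6)\right].
$$

Here $z$ covers the real line, so the bound in Result 2 is sharp.

## VII. Kaluza-Klein massive modes

An exact embedding describes the low-energy physics only if the discarded modes are stable and heavy. We therefore perturb the flat membrane of (27). We assume that $z$ covers the real line, that (31) holds, and that

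$$
U(0)=U_s(0)=0,\qquad U_{ss}(0)=m_s^2\ge0 .
$$

We write $G_*=\inf G_0$. Norms $\|\cdot\|$ and averages, denoted by a bar, are taken with the measure $e^{3a}dz$. The decomposition into tensor, vector and scalar modes is the standard one [14,15].

Since $H$ vanishes in the background, its fluctuations decouple. Its transverse modes have weight $fe^{-a}=e^{3a}$, the same as the graviton. Both obey

$$
-e^{-3a}(e^{3a}\chi')'=m^2\chi .
$$

For $e^{3a/2}\chi$ the operator is $L^\dagger L$, with $L=\partial_z-\frac32a'$. The potential of its partner $LL^\dagger$ satisfies

$$
\tfrac94a'^2-\tfrac32a''=\tfrac14G_0+\tfrac14(q^2+3)a'^2\ge\tfrac14G_* .
$$

The two operators have the same nonzero spectrum. So there is one zero mode, $\chi=\text{const}$, and the rest of the spectrum has $m^2\ge G_*/4$. Written as inequalities, the bounds on $L^\dagger L$ and $LL^\dagger$ are

$$
\|\chi'\|^2\ge\tfrac14G_*\|\chi-\bar\chi\|^2,\qquad \|u'+3a'u\|^2\ge\tfrac14G_*\|u\|^2 .\tag{35}
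$$

The massless vectors coming from the $\mu z$ components of the metric and of the two-form have profile $e^{-3a}$, which is not normalizable.

It remains to treat the scalar modes, in which the metric mixes with $\pi$ and $\phi$. In the longitudinal gauge $g_{\mu\nu}=\eta_{\mu\nu}$, and the traceless Einstein equation imposes (11). We therefore write

$$
A=a-\tfrac12\beta,\qquad B=a+\beta,\qquad\phi=z+u,\qquad\delta\pi=-qa'u-cs .
$$

Here $\beta$, $u$ and $s$ depend on both $x$ and $z$, and $s$ is the field-space coordinate (28). Define

$$
Z=\beta+2a'u,\qquad\zeta=u'+a'u-\beta+bs .\tag{36}
$$

The mixed Einstein equation in (12) linearizes to

$$
\beta'+2a'\beta=2(a'^2-a'')u+2ba's ,
$$

which is the same as

$$
Z'=2a'\zeta .\tag{37}
$$

The other equations come from the functional

$$
\mathcal V=\int dz\,e^{4A+B}\left(-12\kappa^2+\tfrac12|\dot\sigma|^2+V\right),
$$

whose variation is

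$$
\delta\mathcal V=\int dz\,e^{4A+B}\left[(8E_1+4E_2)\,\delta A+(4E_1-E_2)\,\delta B-E_\sigma\cdot\delta\sigma\right].
$$

At fixed $\Omega$ and $h=0$, the second and third equations in (12) read

$$
3e^\Omega\Box B=\frac{\delta\mathcal V}{\delta B},\qquad e^\Omega\Box\sigma=\frac{\delta\mathcal V}{\delta\sigma}.
$$

The squared masses are thus the spectral values of the second variation $\mathcal V_2$, on perturbations obeying (37), relative to the norm

$$
N=\int dz\,e^{3a}\left(3\beta^2+\delta\pi^2+G_0u^2\right).
$$

To bound the spectrum from below, including its continuous part, it suffices to bound $\mathcal V_2/N$ on perturbations with compact support in $z$.

The functional $\mathcal V$ is invariant under reparametrizations of $z$, and the membrane is a critical point of it. We may therefore compute $\mathcal V_2$ in the coordinate for which $\phi=z$, using the fields to first order only. They are

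$$
A=a-\tfrac12Z,\qquad B=a+bs-\zeta,\qquad\pi=-qa-cs .
$$

With $T=2Z+bs$, the integrand of $\mathcal V$ is

$$
e^{3a-T}\left\{e^{\zeta}\left[V_0+6a'T'-3Z'^2+\tfrac12c^2s'^2-\tfrac12P\right]+e^{-\zeta}\left[V_0+e^{2bs}Q\right]\right\}.
$$

We drop the total derivative

$$
e^{3a-T}(2V_0+6a'T')=-6\,(e^{3a-T}a')' ,
$$

and use

$$
e^{2bs}Q-\tfrac12P=e^{3bs}U,\qquad e^{2bs}Q+\tfrac12P=3bm_s^2s+O(s^2).
$$

What remains starts at second order:

$$
\tfrac12\mathcal V_2=\int dz\,e^{3a}\left[V_0\zeta^2+6a'T'\zeta-3Z'^2+\tfrac12c^2s'^2+\tfrac12m_s^2s^2-3bm_s^2\zeta s\right].
$$

Now insert (37). Since $2V_0+24a'^2=G_0+q^2a'^2$ and $qc=6b$, the result is a sum of squares:

$$
\mathcal V_2=\int dz\,e^{3a}\left[(G_0-9b^2m_s^2)\,\zeta^2+(cs'+qa'\zeta)^2+m_s^2(s-3b\zeta)^2\right].\tag{38}
$$

As a check, the embedded dilaton has $s'=u=0$ and $\beta=bs$. For it $\zeta=0$ and $\mathcal V_2/N=m_s^2$, as (30) requires.

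Equation (38) excludes tachyons when $G_*\ge9b^2m_s^2$. For $m_s=0$ this covers the scalar mixing left open in [3], in agreement with the theorem of Aybat and George for backgrounds with a superpotential [16].

To obtain a gap, assume that $m_s>0$, that $G_*>9b^2m_s^2$, and that $a'$ and $a''$ are bounded. Below, $C$ denotes positive constants that depend only on the background. From (38),

$$
\|\zeta\|^2+\|s\|^2\le C\,\mathcal V_2 .
$$

The definitions (36) give

$$
u'+3a'u=\zeta+Z-bs .\tag{39}
$$

The left side has zero average, so $\bar Z=b\bar s-\bar\zeta$. By (37) and the first inequality in (35), $\|Z-\bar Z\|\le C\|\zeta\|$. Hence $\|Z\|^2\le C\,\mathcal V_2$. Equation (39) and the second inequality in (35) then give $\|u\|^2\le C\,\mathcal V_2$. Finally, $\beta=Z-2a'u$ and $\delta\pi=-qa'u-cs$, and $G_0$ is bounded. Therefore $N\le C\,\mathcal V_2$, and the scalar spectrum is bounded away from zero.

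**Result 5.** *The flat membrane of (27) has no tachyons if $G_*\ge9b^2m_s^2$. Suppose that the inequality is strict, that $m_s>0$, and that $a'$ and $a''$ are bounded. Then the only normalizable massless fields are the graviton and the Kalb-Ramond field, and all other modes lie above a gap.*

The models (33)–(34) satisfy these hypotheses, because $G_*=(6-q^2)k^2>m_s^2>9b^2m_s^2$. For them the potential of $L^\dagger L$ has the Pöschl-Teller form

$$
\tfrac94k^2-\tfrac{15}{4}k^2\,\mathrm{sech}^2kz .
$$

The graviton and the Kalb-Ramond field each have a zero mode, one bound state with $m^2=2k^2$, and a continuum starting at $m^2=9k^2/4$.

## VIII. Conclusions

We have replaced the test of normalizability by the requirement that the Kalb-Ramond zero mode solve the full bulk equations. On the kink-dilaton membrane, this selects the single coupling (32) from the normalizable range. On asymptotically anti-de Sitter thick branes it cannot be met by any coupling to scalars. The extra dimension of a flat brane must end at finite proper distance, and a timelike boundary can be avoided only if the four-dimensional dilaton coupling is at least the string value.

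With one scalar on the brane, all exact embeddings are given by (22)–(26). The dilaton potential is arbitrary, subject only to positivity of the bulk kinetic term. In particular, the scalar required by the Einstein equations need not be massless. The models (33)–(34) are linearly stable and gapped. Their massless fields are the graviton and the Kalb-Ramond field, and every solution of their four-dimensional theory (30) is an exact solution in five dimensions.

The negative results concern the action (1) and the ansatz (9). They do not cover couplings to curvature, or ansätze containing derivatives of the four-dimensional fields. They also do not remove the linearized zero modes found at other couplings, although those modes cannot be extended to an exact embedding of this form. We have not classified the embeddings with several four-dimensional scalars beyond Results 1 and 2. Nonlinear stability and the resolution of the singular ends remain open.
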